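\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\title{A short proof of the ternary symmetry of Tamari intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Tam}{\operatorname{\mathbf{Tam}}}
\newcommand{\quat}{\mathbb{D}}
\newcommand{\cov}{\triangleleft}
\newcommand{\xb}{\overline{x}}
\newcommand{\yb}{\overline{y}}

\begin{document}
\maketitle

\begin{abstract}
  Chapoton counted the intervals of the Tamari lattices by four
  parameters, and proved by a large elimination that three of them
  have a totally symmetric joint distribution.

  We give a proof that can be checked by hand. Deleting one vertex
  gives a functional equation on which one transposition of the
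  variables is visible, and one change of variable makes a second
  transposition visible. The same change of variable also proves the
  symmetry that Chapoton conjectured for all four parameters.
\end{abstract}

\section{Four parameters on the intervals of a poset}

Write $\cov$ for the covering relation of a finite poset $P$. Following
\cite{Cha18}, give each interval $(S,T)$, that is, each pair $S\le T$
in $P$, a monomial in four variables, where the exponent of
\begin{itemize}
\item $x$ is the number of $S'$ with $S\cov S'\le T$,
\item $y$ is the number of $T'$ with $T\cov T'$,
\item $\yb$ is the number of $S'$ with $S'\cov S$,
\item $\xb$ is the number of $T'$ with $S\le T'\cov T$.
\end{itemize}
The sum of these monomials is denoted by $\quat_P(x,y,\yb,\xb)$. For
instance, the thirteen intervals of the pentagon lattice give
\[
  y^2+3y\yb+\yb^2+x\xb\,(3y+3\yb+y\yb)+x^2\xb^2 .
\]
Reversing the order exchanges $x$ with $\xb$ and $y$ with $\yb$. A
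self-dual poset therefore satisfies
\begin{equation}\label{dual}
  \quat_P(x,y,\yb,\xb)=\quat_P(\xb,\yb,y,x).
\end{equation}

\section{The Tamari lattices}

Tamari intervals were first counted in \cite{Cha06}. For later work by
functional equations and by bijections, see \cite{BFP,BCP} and
\cite{BB,FH,FFN}.

The Tamari lattice $\Tam_n$ is the rotation order on binary trees with
$n$ internal vertices. It is self-dual, by mirror reflection. We use its
standard model on plane forests with $n$ vertices, labelled
$1,\dots,n$ in preorder. The roots of a forest count as siblings. Let
$T(i)$ be the largest label in the subtree of $i$ in the forest $T$, so
that this subtree has vertices $i,\dots,T(i)$. The order and the covers
have the following classical descriptions; see \cite{HT}, or
\cite[Propositions 1 and 5]{BFP}, where a forest is drawn as its contour
Dyck path.
\begin{itemize}
\item One has $S\le T$ if and only if $S(i)\le T(i)$ for all $i$.
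\item The forests covered by $T$ are obtained by choosing a non-leaf
  vertex $i$ and turning its last child $\ell$, together with the
  subtree of $\ell$, into the next sibling of $i$. This lowers $T(i)$ to
  $\ell-1$ and changes no other $T(j)$.
\end{itemize}
Nothing else about $\Tam_n$ will be needed. Put
$\quat_n=\quat_{\Tam_n}$ for $n\ge1$.

\begin{theorem}[Chapoton \cite{Cha18}]\label{main}
  \textup{(A)} $\quat_n(x,y,\yb,1)$ is invariant under all permutations
  of $x,y,\yb$.
  \textup{(B)} $\quat_n(1,y,\yb,\xb)$ is invariant under all
  permutations of $y,\yb,\xb$.
\end{theorem}

The proof in \cite{Cha18}, the only earlier one known to us, starts from
a system with two catalytic variables. The method of \cite{BJ}, a
resultant and a factorization then produce an algebraic equation of
degree $7$ with $1478$ monomials, whose symmetry is found by inspection.
The proof in Section~\ref{series} has one catalytic variable, and does
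not solve the functional equation or use algebraicity.

The next statement is conjectured in \cite[\S2]{Cha18}, and we know of no
earlier proof.

\begin{theorem}\label{four}
  The polynomial $\quat_n(x,y,\yb,\xb)$ is invariant under each of the
  exchanges $y\leftrightarrow\yb$ and $x\leftrightarrow\xb$ separately.
\end{theorem}

It is proved in Section~\ref{fourth}, which is not needed for
Theorem~\ref{main}.

\section{Generating series}\label{series}

\subsection{Deleting the first vertex}

Define the \emph{weight} of an interval $(S,T)$ as a product over the
vertices $i$. Each one contributes a factor $t$, and also
\begin{itemize}
\item a factor $y$ if $i$ has a next sibling in $T$,
\item a factor $\yb$ if $S(i)>i$,
\item a factor $\xb$ if some child of $i$ in $T$ is larger than $S(i)$.
\end{itemize}
By the description of the covers, the intervals of $\Tam_n$ have total
weight $t^n\,\quat_n(1,y,\yb,\xb)$. For $\xb$, note that lowering $T(i)$
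to $\ell-1$ gives a forest $\ge S$ exactly when $\ell>S(i)$.

Let $A=A(u)$ be the sum, over all intervals $(S,T)$ with $n\ge1$, of the
weight times $u^r$, where $r$ is the number of trees of $S$. It lies in
$R[u][[t]]$, where $R=\mathbb{Z}[x,y,\yb,\xb]$. We are interested in
\[
  F=A(1)=\sum_{n\ge1}\quat_n(1,y,\yb,\xb)\,t^n .
\]
For any $G\in R[u][[t]]$, write $\Delta G=(G(u)-G(1))/(u-1)$.

\begin{proposition}\label{propA}
  The series $A$ satisfies
  \begin{equation}\label{eqA}
    A=tu\,\big[(1+\xb A)(1+yA)+\yb\,(1+\xb yA)\,\Delta A\big].
  \end{equation}
\end{proposition}

\begin{proof}
  Two intervals $I,J$, possibly empty, have a concatenation $IJ$: put
  the lower forests side by side, and likewise the upper forests. Its
  weight is the product of their weights, with an extra $y$ if both are
  nonempty. Call $m$ a \emph{cut} of a forest $T$ if $T(i)\le m$ for all
  vertices $i\le m$. When $S\le T$, every cut of $T$ is a cut of $S$,
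  and so splits $(S,T)$ into a concatenation of two intervals.

  Delete the vertex $1$ from both forests of an interval $(S,T)$, so
  that its children become roots, and record $p=S(1)$ and $q=T(1)$. This
  encodes $(S,T)$ bijectively by an interval $(S',T')$ on the labels
  $2,\dots,n$, a cut $p$ of $S'$ and a cut $q$ of $T'$, subject to
  $1\le p\le q\le n$. Let $m$ be the first cut of $T'$ with $m\ge p$,
  and split at $m$ and at $q$:
  \[
    (S',T')=IJK,\qquad
    \underbrace{2,\dots,m}_{I},\ \underbrace{m+1,\dots,q}_{J},\
    \underbrace{q+1,\dots,n}_{K}.
  \]
  The children of $1$ in $T$ are the upper roots of $I$, which are
  $\le p$ by minimality of $m$, and the upper roots of $J$, which are
  $>p$. So the vertex $1$ contributes $\yb$, $\xb$, $y$ exactly when
  $I$, $J$, $K$, respectively, are nonempty.

  If $p=1$, then $I$ is empty, and $J$ and $K$ are arbitrary. These
  intervals contribute $tu(1+\xb A)(1+yA)$.

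  If $p>1$, then $J$ is still arbitrary. Giving $(I,K,p)$ amounts to
  giving an arbitrary nonempty interval $L=IK$ with one distinguished
  lower tree, the one ending at $p$: we recover $I$ and $K$ by splitting
  $L$ at the first cut $\ge p$ of its upper forest. If $J$ is empty, the
  weight of $(S,T)$ is $t\yb$ times that of $L$, since the possible
  factor $y$ between $I$ and $K$ passes to the vertex $1$. A nonempty
  $J$ multiplies this by its own weight, by $\xb$, and by $y$, since the
  last upper root of $I$ gains a next sibling.

  In this second case the trees of $S$ are the tree of $1$, the lower
  trees of $J$, and the lower trees of $L$ after the distinguished one.
  Summing over the distinguished tree replaces the factor $u^r$ of $L$
  by $1+u+\dots+u^{r-1}$, hence $A$ by $\Delta A$. The contribution is
  therefore $tu\yb\,(1+\xb yA)\,\Delta A$.
\end{proof}

\begin{remark}
  The deletion and the catalytic parameter $r$ come from \cite{Cha06}
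  and \cite[\S2]{BFP}; the additional cut $m$ is what keeps track of
  $\xb$. Up to notation, the case $\xb=1$ of \eqref{eqA} is in
  \cite{Cha18}, and with $y=\yb$ in \cite{BCP}. The whole of
  \eqref{eqA} can also be extracted from the system of
  \cite[\S3]{Cha18}, where $A$ corresponds to $\Phi(u,u)/u$ through the
  duality \eqref{dual}.
\end{remark}

\subsection{Change of variable and symmetry}\label{change}

The same series $F$ arises from a second equation.

\begin{proposition}\label{propB}
  There is a series $B\in R[u][[t]]$ such that $B(1)=F$ and
  \begin{equation}\label{eqB}
    B=tu\,\big[(1+y\Delta B)(1+\yb\Delta B)+\xb\,(1+y\yb\Delta B)\,B\big].
  \end{equation}
\end{proposition}

\begin{proof}
  As $t$ divides $A$, we may define in $R[u][[t]]$
  \begin{equation}\label{vcb}
    v=u(1+yA),\qquad c=\frac{\Delta A}{1+yA},\qquad b=A(1+yc).
  \end{equation}
  Then $A-F=(u-1)(1+yA)\,c=(v-1-yA)\,c$, that is,
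  \begin{equation}\label{bc}
    b=F+(v-1)\,c.
  \end{equation}
  Equation \eqref{eqA} reads $A=tv\,[1+\yb c+\xb(1+y\yb c)A]$.
  Multiplying by $1+yc$ gives
  \begin{equation}\label{eqb}
    b=tv\,\big[(1+yc)(1+\yb c)+\xb\,(1+y\yb c)\,b\big].
  \end{equation}

  It remains to take $v$ as the new variable. Since $v=u+O(t)$, for any
  $G=\sum G_n(u)t^n$ the coefficient of $t^n$ in $G(v)$ is $G_n(u)$ plus
  a polynomial depending only on $G_0,\dots,G_{n-1}$. So the
  substitution $u\mapsto v$ is a ring automorphism of $R[u][[t]]$, and
  it fixes $R[[t]]$. Its inverse sends $v$ to $u$, and sends $b$ and $c$
  to some series $B$ and $C$. Now \eqref{bc} becomes $B=F+(u-1)C$, whence
  $B(1)=F$ and $C=\Delta B$, and \eqref{eqb} becomes \eqref{eqB}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
  Because of the factor $t$ on the right, each of \eqref{eqA} and
  \eqref{eqB} determines its solution one coefficient at a time.
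  Equation \eqref{eqA} is unchanged by $\xb\leftrightarrow y$, hence so
  is $F=A(1)$. Equation \eqref{eqB} is unchanged by
  $y\leftrightarrow\yb$, hence so is $F=B(1)$. These two transpositions
  generate all permutations of $y,\yb,\xb$, which proves (B). Statement
  (A) follows by \eqref{dual}.
\end{proof}

As an illustration, the two recursions begin with
\begin{align*}
  A&=ut+\big((\xb+y)u^2+\yb u\big)t^2+O(t^3),\\
  B&=ut+\big(\xb u^2+(y+\yb)u\big)t^2+O(t^3),
\end{align*}
and both give
\[
  F=t+(\xb+y+\yb)\,t^2
   +\big(\xb^2+y^2+\yb^2+3\xb y+3\xb\,\yb+3y\yb+\xb y\yb\big)t^3+O(t^4).
\]

\section{The fourth variable}\label{fourth}

We now restore $x$ by inclusion--exclusion. Call \emph{heads} of $S$ the
vertices that are not a last child. These are the vertices having a next
sibling, together with the last root.

A forest covering $S$ is obtained by choosing a vertex $i$ with a next
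sibling $j=S(i)+1$ and raising $S(i)$ to $S(j)$. For an interval $(S,T)$,
the result is $\le T$ exactly when $S(i)<T(i)$, because $j\le T(i)$
implies $S(j)\le T(j)\le T(i)$. The last root of $S$ has $S(i)=T(i)=n$.
So the exponent of $x$ is the number of heads of $S$ with $S(i)<T(i)$.

A \emph{marked interval} is an interval in which some of the heads with
$S(i)=T(i)$ are marked. Multiply its weight by $1-x$ for each marked head
and by $x$ for every other head. As $x+(1-x)=1$, summing over the
markings gives the correct power of $x$. In this section, $A$ denotes the
series of nonempty marked intervals, with $u$ counting only the
\emph{unmarked} roots of $S$. Thus
\[
  F=A(1)=\sum_{n\ge1}\quat_n(x,y,\yb,\xb)\,t^n .
\]
A catalytic equation for this series was asked for in
\cite[\S4.1]{Cha18}.

\begin{proposition}
  The series of marked intervals satisfies
  \begin{multline}\label{eqA4}
    A=t(1-x)(1+\yb F)(1+yA)\\
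      +tu\,\big[x(1+\xb A)(1+yA)+\yb\,(1+\xb yA)\,\Delta A\big].
  \end{multline}
\end{proposition}

\begin{proof}
  Suppose that the vertex $1$ is marked. Then $S(1)=T(1)$, and this
  vertex contributes $t(1-x)$ and no $\xb$. Its descendants form an
  arbitrary interval, possibly empty, containing no root of $S$. The
  heads of this interval are heads of $S$, except for its last lower
  root, which never counts towards the exponent of $x$. Summing over
  their markings thus gives the factor $1+\yb F$. The remaining vertices
  form an arbitrary marked interval, possibly empty, and give $1+yA$.

  Suppose that $1$ is unmarked, and decompose as in
  Proposition~\ref{propA}. If $p=1$, the head $1$ brings an extra factor
  $x$. If $p>1$, its deletion creates exactly one new head, the root of
  the distinguished tree. Declare this root unmarked, so that it takes
  over the factor $x$ of the vertex $1$. For every other vertex $i>1$,
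  neither being a head nor the condition $S(i)=T(i)$ is affected, and we
  keep the marks. The distinguished tree now ranges over the lower trees
  of $L$ with unmarked root, which again gives $\Delta A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{four}]
  Define $v,c,b$ by \eqref{vcb}, so that \eqref{bc} still holds. Equation
  \eqref{eqA4} reads
  \[
    A=t(1-x)(1+\yb F)(1+yA)+tv\,\big[x+\yb c+\xb\,(x+y\yb c)A\big].
  \]
  Multiply by $1+yc$ and use $(1+yA)(1+yc)=1+y(b+c)=1+yF+yvc$. The result
  is
  \begin{multline*}
    b=t(1-x)(1+yF)(1+\yb F)\\
      +tv\,\big[x+(y+\yb)c+y\yb c\,\big(c+(1-x)F\big)
      +\xb\,(x+y\yb c)\,b\big].
  \end{multline*}
  As in Section~\ref{change}, the inverse of $u\mapsto v$ turns
  $v,b,c$ into $u,B,\Delta B$ for a series $B$ with $B(1)=F$. With $F$
  written as $B(1)$, the resulting equation determines $B$ one
  coefficient at a time, and is unchanged by $y\leftrightarrow\yb$. Hence
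  $F$ is invariant under $y\leftrightarrow\yb$, and by \eqref{dual} also
  under $x\leftrightarrow\xb$.
\end{proof}

\end{document}
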